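\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,
  linkcolor=blue!50!black,
  citecolor=blue!50!black,
  urlcolor=blue!50!black]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.4em,itemsep=0.25em,topsep=0.4em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\coz}{\operatorname{coz}}
\newcommand{\cf}{\operatorname{cf}}
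\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title[The Henriksen--Jerison Problem in ZFC]
{The Countable Annihilator Condition and\\
the Henriksen--Jerison Problem in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\raggedbottom

\begin{abstract}
In the papers that introduced the annihilator conditions, Henriksen and
Jerison asked whether the space of minimal prime ideals of
\(C(\beta\N\setminus\N)\) is basically disconnected.  A negative answer
was known only under additional set-theoretic hypotheses.  We prove the
negative answer in ZFC, extend it to the remainder of every noncompact,
locally compact, \(\sigma\)-compact space, and determine exactly which
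countable unions of hulls have open closure.
\end{abstract}

\maketitle

\section{Introduction}

By a ring we mean a commutative ring with \(1\neq0\), and by a space a
completely regular Hausdorff space.  We write \(\Ann(a_1,a_2,\ldots)\)
for the common annihilator of elements \(a_1,a_2,\ldots\) of a ring
\(R\), and \(\Min R\) for the set of minimal prime ideals of \(R\).
For \(a\in R\), let
\[
  h(a)=\{\p\in\Min R:a\in\p\},
  \qquad D(a)=\Min R\setminus h(a).
\]
The set \(h(a)\) is the \emph{hull} of \(a\), and the sets \(D(a)\) are
a base for the topology of \(\Min R\).  The ring of continuous
real-valued functions on a space \(X\) is \(C(X)\).  A function
\(f\in C(X)\) has \emph{zero set} \(Z(f)\) and \emph{cozero set}
\(\coz f=X\setminus Z(f)\).  Finally, \(\N=\{1,2,\ldots\}\), and
\(Y^*=\beta Y\setminus Y\) is the Stone--\v Cech remainder of a space
\(Y\).  Thus \(C(\N^*)=\ell^\infty/c_0\).

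\begin{definition}
Let \(R\) be a ring and \(X\) a space.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(R\) satisfies the \emph{annihilator condition} (a.c.) if the
annihilator of each finite subset is the annihilator of one element.
It satisfies the \emph{countable annihilator condition} (c.a.c.) if
this holds for each countable subset.
\item \(X\) is \emph{basically disconnected} if each of its cozero sets
has open closure.
\item \(X\) is an \emph{\(F\)-space} if any two disjoint cozero sets in
\(X\) are completely separated.
\end{enumerate}
\end{definition}

Each \(C(X)\) is reduced and satisfies (c.a.c.), as one sees from the
function \(\sum_n2^{-n}\min(|f_n|,1)\).  A basically disconnected space
is an \(F\)-space, and disjoint cozero sets in an \(F\)-space have
disjoint closures; see \cite{GJ} for these notions.

The annihilator conditions were introduced by Henriksen and Jerison
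\cite{HJ62,HJ65}, and they are well understood for reduced rings with
compact minimal spectrum.  For such a ring, (a.c.) is equivalent to von
Neumann regularity of the total quotient ring.  It is also equivalent to
the McCoy condition, that finitely generated ideals of zero-divisors
have nonzero annihilators \cite{Quentel}, \cite[Section~4]{Huckaba}.
Without compactness, (a.c.) and the McCoy condition are independent
\cite{Lucas}.  Tran and Nguyen \cite{TN} recently showed that under
(a.c.) the McCoy condition can be tested on three-generated ideals, but
not on two-generated ones.

For the countable condition, the problem of what survives without
compactness goes back to the original papers.  Henriksen and Jerison
proved that if a reduced ring \(R\) satisfies (c.a.c.) and \(\Min R\) is
locally compact, then \(\Min R\) is basically disconnected.  They asked
whether \(\Min C(X)\) is always basically disconnected, and in particular:

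\begin{question}\label{question:main}
Is \(\Min C(\N^*)\) basically disconnected?
\end{question}

In 1988, Dow, Henriksen, Kopperman, and Vermeer \cite{DHKV} showed that
\(\Min C(X)\) need not be an \(F\)-space; their result for \(X=\N^*\)
assumes Martin's axiom.  Dow \cite{Dow} then answered
Question~\ref{question:main} negatively under the hypothesis
\(\cf([\mathfrak d]^{\aleph_0},\subseteq)=\mathfrak d\), where
\(\mathfrak d\) is the dominating number.  The failure of this hypothesis
requires large cardinals.  The question of a negative answer in ZFC
appears in the 1990 problem list of Hart and van Mill \cite{HvM90} and
remains open in its 2025 revision \cite{HvM25}.  We obtain that answer.
No axioms beyond ZFC are used in this paper.

\begin{theorem}\label{thm:main}
Let \(Y\) be a noncompact, locally compact, \(\sigma\)-compact space.
Every nonempty open subset of \(\Min C(Y^*)\) contains a point that lies
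in the closure of each of \(2^{\aleph_0}\) pairwise disjoint cozero sets.
In particular, \(\Min C(\N^*)\) is not an \(F\)-space and is not basically
disconnected.
\end{theorem}

For \(Y=\N\) there is an explicit witness.  If \(q\in\ell^\infty/c_0\) is
the class of an enumeration of \(\Q\cap[0,1]\), then the cozero set
\(\bigcup_{t\in\Q\cap[0,1]}h(q-t)\) does not have open closure.

The effect of (c.a.c.) is that each union \(\bigcup_nD(f_n)\) has open
closure.  Our second theorem shows that a union \(\bigcup_nh(f_n)\) has
open closure only when that closure can be described by finitely many
ring elements.

\begin{theorem}\label{thm:exact}
Let \(Y\) be as in Theorem~\ref{thm:main}, and let
\(f_1,f_2,\ldots\in C(Y^*)\).  The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The closure of \(\bigcup_nh(f_n)\) in \(\Min C(Y^*)\) is open.
\item This closure is a finite Boolean combination of hulls of elements
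of \(C(Y^*)\).
\item The set \(\bigcup_nZ(f_n)\) is a finite Boolean combination of zero
sets of \(Y^*\).
\end{enumerate}
\end{theorem}

We also prove a converse to the theorem of Henriksen and Jerison.  If a
compact space \(X\) is homeomorphic to its square, then \(\Min C(X)\) is
basically disconnected only when it is compact
(Proposition~\ref{prop:threshold}).  Table~\ref{tab:results} places the
new results below the earlier ones.

\begin{table}[htbp]
\centering
\caption{Minimal spectra of reduced rings with (c.a.c.).}
\label{tab:results}
\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}l@{\hspace{1.5em}}l@{}}
\toprule
Hypotheses & The space \(\Min R\)\\
\midrule
\(\Min R\) locally compact
& is basically disconnected \cite{HJ65}.\\
\(R=C(\N^*)\), Martin's axiom
& is not an \(F\)-space \cite{DHKV}.\\
\(R=C(\N^*)\), \(\cf([\mathfrak d]^{\aleph_0},\subseteq)=\mathfrak d\)
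& is not basically disconnected \cite{Dow}.\\
\addlinespace[4pt]
\(R=C(Y^*)\), \(Y\) as in Theorem~\ref{thm:main}
& has no nonempty open \(F\)-subspace (Theorem~\ref{thm:main}).\\
\(R=C(X)\), \(X\cong X^2\) compact
& is compact or not an \(F\)-space (Proposition~\ref{prop:threshold}).\\
\bottomrule
\end{tabular}
\end{table}

The use of disjoint countable dense sets of reals to produce the cozero
sets comes from \cite{DHKV,Dow}.  Those proofs construct a \(P\)-filter,
that is, a filter in which every countable subfamily has a
pseudointersection belonging to the filter, and this is where the extra
hypotheses enter.  It would suffice to extend the ideal of nowhere dense
subsets of \(\Q\) to a proper \(P\)-ideal; see \cite{HvM25}.  We do not
decide whether that can be done in ZFC.  We show instead that a single
round of pseudointersections is enough, and that all of them can be
chosen compatibly without transfinite recursion
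(Proposition~\ref{prop:ultrafilter}).  The compatibility rests on a
bounded form of the linking argument that van Douwen \cite{vD} and Chae
and Smith \cite{CS} used to construct remote points.

Section~\ref{sec:threshold} proves Proposition~\ref{prop:threshold}.
Section~\ref{sec:functions} produces minimal primes of \(C(Y^*)\) from
ultrafilters on \(\N\), and Section~\ref{sec:ultrafilter} constructs the
ultrafilter we need.  Both theorems are deduced in
Section~\ref{sec:remainder}.

\section{The compactness threshold}\label{sec:threshold}

We begin with some standard facts; compare \cite{HJ65}.

\begin{lemma}\label{lem:min}
Let \(R\) be a reduced ring and \(a,b\in R\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item A prime \(\p\) is minimal if and only if each element of \(\p\) is
annihilated by an element outside \(\p\).  The sets \(h(a)\) and \(D(a)\)
are clopen.
\item We have \(D(a)\cap D(b)=D(ab)\), and this set is empty exactly when
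\(ab=0\).  If \(\Ann(b)\subseteq\Ann(a)\), then \(D(a)\subseteq D(b)\).
\item If no finite product of elements of a set \(E\subseteq R\) is zero,
then some minimal prime is disjoint from \(E\).
\item If for each \(c\in R\) there is \(c'\in R\) with \(cc'=0\) and
\(\Ann(c,c')=0\), then \(\Min R\) is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
The reduced local ring \(R_\p\) is a field exactly when \(\p\) is minimal.
This gives the criterion in (a), and with it the formula
\(h(a)=\bigcup_{e\in\Ann(a)}D(e)\).  The rest of (a) and (b) follows from
this formula and from \(\bigcap\Min R=0\).  For (c), take a prime that
misses the multiplicative set generated by \(E\), and then a minimal
prime inside it.

In (d), a minimal prime containing both \(c\) and \(c'\) would yield a
nonzero element of \(\Ann(c,c')\) by (a).  Hence \(h(c)=D(c')\).  By (b)
and (c), a family of hulls with the finite intersection property
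therefore has a common point.  The hulls form a base for the closed sets,
so \(\Min R\) is compact.
\end{proof}

A countable union of clopen sets \(U_n\) is a cozero set, namely that of
\(\sum_n2^{-n}\mathbf 1_{U_n}\).  We use this without further comment.

\begin{proposition}\label{prop:threshold}
Let \(X\) be a nonempty compact space homeomorphic to \(X\times X\).  Then
\(\Min C(X)\) is compact if and only if it is basically disconnected, if
and only if it is an \(F\)-space.
\end{proposition}

\begin{proof}
Suppose that \(\Min C(X)\) is compact.  A cozero set in it is
\(\sigma\)-compact, so it has the form \(\bigcup_nD(a_n)\).  Choose \(a\)
with \(\Ann(a)=\Ann(a_1,a_2,\ldots)\).  By Lemma~\ref{lem:min}(b), a basic
open set misses \(\bigcup_nD(a_n)\) exactly when it misses \(D(a)\).  The
closure of the union is thus the clopen set \(D(a)\).

Now suppose that \(\Min C(X)\) is not compact.  It suffices to find two
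disjoint cozero sets in \(\Min C(X\times X)\) whose closures meet.  By
Lemma~\ref{lem:min}(d), there is a cozero set \(C\subseteq X\) such that
\begin{equation}\label{eq:no-complement}
  \overline{C\cup C'}\neq X
  \quad\text{for every cozero set \(C'\) disjoint from \(C\)}.
\end{equation}
Then \(C\) is nonempty and \(X\) is infinite.  Choose pairwise disjoint
nonempty cozero sets \(W_1,W_2,\ldots\) in \(X\), and homeomorphisms
\(\theta_r:X\to X^r\).  By a \emph{box} we mean a set
\[
  \langle A_0;A_1,\ldots,A_r\rangle
  =A_0\times\theta_r^{-1}(A_1\times\cdots\times A_r),
\]
where the \(A_j\) are nonempty cozero sets of \(X\) and
\(A_0\subseteq W_r\).  We call \(A_1,\ldots,A_r\) its \emph{sides}.  For a
nonempty cozero set \(A\subseteq X\) and \(1\leq j\leq r\), let
\(A^{r,j}\) be the box with \(A_0=W_r\), with \(j\)th side \(A\), and with
all other sides equal to \(X\).

For a cozero set \(E=\coz e\) of \(X\times X\), put \([E]=D(e)\).  By
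Lemma~\ref{lem:min}(b), this is well defined, preserves inclusions and
finite intersections, and is empty only when \(E\) is empty.  Let \(U_r\)
consist of the points of \([W_r\times X]\) that lie in an even number of
the sets \([C^{r,1}],\ldots,[C^{r,r}]\), and let
\(V_r=[W_r\times X]\setminus U_r\).  These sets are clopen, so
\(U=\bigcup_rU_r\) and \(V=\bigcup_rV_r\) are disjoint cozero sets.

Let \(\cE\) be the family of cozero sets \(E\subseteq X\times X\) such that
\([E]\) misses \(U\) or misses \(V\).  We claim that each side of a box
contained in some \(E\in\cE\) is either contained in \(\overline C\) or
disjoint from \(C\).  Otherwise one side meets both \(C\) and
\(X\setminus\overline C\).  Shrink each of the other sides to lie inside
\(C\) or outside \(C\), and shrink the exceptional side once in each way.
This gives boxes \(E',E''\subseteq E\) such that one of the nonempty sets
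\([E'],[E'']\) lies in \(U\) and the other in \(V\), contrary to
\(E\in\cE\).

Fix \(E\in\cE\).  Each \(E\cap(W_r\times X)\) is open and
\(\sigma\)-compact, so we can write it as a countable union of boxes.
Among the sides of these boxes, for all \(r\), take those disjoint from
\(C\), and let \(C'\) be their union.  This is a cozero set.  By
\eqref{eq:no-complement}, there is a nonempty cozero set \(G_E\) missing
\(\overline{C\cup C'}\).  By the claim, \(G_E\) misses every side of every
chosen box.  Hence the cozero set
\[
  F_E=\bigcup_{r\geq1}\ \bigcup_{j=1}^{r}(G_E)^{r,j}
\]
is disjoint from \(E\).  For any \(E_1,\ldots,E_r\in\cE\),
\[
  F_{E_1}\cap\cdots\cap F_{E_r}
  \supseteq\langle W_r;G_{E_1},\ldots,G_{E_r}\rangle\neq\varnothing.
\]
Lemma~\ref{lem:min}(c) provides a point \(\p\in\bigcap_{E\in\cE}[F_E]\).
It lies in no \([E]\) with \(E\in\cE\), so each of its basic neighborhoods
meets both \(U\) and \(V\).
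\end{proof}

The proposition applies to \(K^\N\) for every nonempty compact space
\(K\).  Its proof meets any \(r\) requirements at once by giving each its
own coordinate.  For a remainder, successive refinements of a countable
base will take the place of the coordinates.

\section{Function rings and escaping sequences}\label{sec:functions}

From now on, \(Y\) is a noncompact, locally compact, \(\sigma\)-compact
space, and
\[
  X=Y^*,\qquad R=C(X).
\]
Since \(X\) is a nonempty closed \(G_\delta\) in \(\beta Y\), we can fix a
continuous function \(\eta:\beta Y\to[0,1]\) with \(Z(\eta)=X\).  A
sequence \((y_i)\) in \(Y\) is \emph{escaping} if \(\eta(y_i)\to0\).  Its
terms then form a closed discrete subset of \(Y\), and its cluster points
in \(\beta Y\) lie in \(X\).  For \(f\in R\), we denote by \(\tilde f\) any
continuous extension of \(f\) to \(\beta Y\).  The difference of two
extensions tends to zero along every escaping sequence.

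\begin{lemma}\label{lem:primes}
Let \((y_i)\) be an escaping sequence.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that \(f\in R\) and \(\tilde f(y_i)\to0\) along an infinite
set \(P\subseteq\N\).  Then there is a nonzero \(g\in R\) with \(fg=0\)
that has an extension satisfying \(\tilde g(y_i)=1\) for all \(i\in P\).
\item For every free ultrafilter \(\cU\) on \(\N\), the set
\begin{equation}\label{eq:prime}
  \p_\cU=\{f\in R:\tilde f(y_i)\to0\text{ along some member of }\cU\}
\end{equation}
is a minimal prime ideal of \(R\).
\end{enumerate}
\end{lemma}

\begin{proof}
The set \(X\cup\{y_i:i\in P\}\) is closed in \(\beta Y\).  The function on
it that equals \(0\) on \(X\) and \(|\tilde f(y_i)|\) at \(y_i\) is
continuous, because the \(y_i\) are isolated in this set and their values
tend to zero.  Extend it to a continuous function \(\eta'\geq0\) on
\(\beta Y\), and put \(\varepsilon=\eta+\eta'\).  Since \(\varepsilon>0\)
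on \(Y\), the quotient
\[
  \frac{\varepsilon}{\max(\varepsilon,|\tilde f|)}
\]
is bounded and continuous on \(Y\).  Let \(\tilde g\) be its extension to
\(\beta Y\), and let \(g=\tilde g|_X\).  We have \(\tilde g(y_i)=1\) for
\(i\in P\), so \(g=1\) at any cluster point of \((y_i)_{i\in P}\).  The
inequality \(|\tilde f\tilde g|\leq\varepsilon\) holds on \(Y\), hence on
\(\beta Y\), and it gives \(fg=0\).  This proves (a).

The set \(\p_\cU\) is a proper ideal, since \(\cU\) is a free filter and
all the functions are bounded.  Suppose that
\(\tilde f(y_i)\tilde g(y_i)\to0\) along \(P\in\cU\).  After interchanging
\(f\) and \(g\) if necessary, the set of \(i\in P\) with
\(|\tilde f(y_i)|\leq|\tilde g(y_i)|\) belongs to \(\cU\).  Along this set
\(\tilde f(y_i)^2\to0\), so \(f\in\p_\cU\).  Thus \(\p_\cU\) is prime.  By
(a), each of its elements is annihilated by an element outside it, so it
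is minimal by Lemma~\ref{lem:min}(a).
\end{proof}

Part (a) of the next lemma is due to Fine and Gillman \cite{FG}.

\begin{lemma}\label{lem:dictionary}
Let \(f_1,f_2,\ldots,g\in R\), and put \(U=\bigcup_nh(f_n)\) and
\(S=\bigcup_nZ(f_n)\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every nonempty \(G_\delta\) subset of \(X\) has nonempty interior.
\item \(D(g)\cap\overline U=\varnothing\) if and only if
\(\coz g\subseteq X\setminus S\).
\item \(D(g)\subseteq\overline U\) if and only if \(\coz g\subseteq S\).
\end{enumerate}
\end{lemma}

\begin{proof}
A nonempty \(G_\delta\) contains a nonempty zero set \(Z(f)\).  As \(Y\) is
dense in \(\beta Y\), there are \(y_i\in Y\) with
\(|\tilde f(y_i)|+\eta(y_i)<1/i\).  Lemma~\ref{lem:primes}(a) gives a
nonempty cozero set inside \(Z(f)\).  This proves (a).

If \(\coz g\subseteq X\setminus S\), then \(\Ann(f_n)\subseteq\Ann(g)\) for
all \(n\).  By Lemma~\ref{lem:min}(b), the open set \(D(g)\) misses \(U\),
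and hence \(\overline U\).  If instead \(\coz g\) meets some \(Z(f_n)\),
then (a) gives \(e\neq0\) with \(\coz e\subseteq\coz g\cap Z(f_n)\).  Now
\(eg\neq0\) and \(ef_n=0\), so
\(\varnothing\neq D(eg)\subseteq D(g)\cap h(f_n)\).  This proves (b).

By (b), the inclusion \(D(g)\subseteq\overline U\) fails exactly when
there is \(e\in R\) with \(\coz e\subseteq X\setminus S\) and \(eg\neq0\).
This says that \((\coz g)\setminus S\) has nonempty interior.  That set is
a \(G_\delta\), so (c) follows from (a).
\end{proof}

\section{An ultrafilter on a countable set}\label{sec:ultrafilter}

In this section, \(\cI\) is a nonempty family of subsets of \(\N\) closed
under finite unions.  We assume that there are nonempty countable families
\(\cB_0,\cB_1,\ldots\) of infinite subsets of \(\N\) such that
\begin{equation}\label{eq:refinement}
  \text{if \(r\geq0\), \(B\in\cB_{r+1}\), and \(J\in\cI\), then
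  \(B\setminus J\) contains a member of \(\cB_r\).}
\end{equation}
Enumerate \(\bigcup_r\cB_r\) as \(B_1,B_2,\ldots\), allowing repetitions.
Any \(r\) members of \(\cI\) miss a common \(B_j\).  The next lemma bounds
\(j\) by numbers attached to those members individually.

\begin{lemma}\label{lem:linking}
For each \(r\geq1\) there is a function \(b_r:\cI\to\N\) with the following
property.  For all \(J_1,\ldots,J_r\in\cI\), there is an index
\(j\leq\max_{l}b_r(J_l)\) such that
\[
  B_j\cap(J_1\cup\cdots\cup J_r)=\varnothing.
\]
\end{lemma}

\begin{proof}
Fix \(r\), and fix \(j_0\) with \(B_{j_0}\in\cB_r\).  For \(J\in\cI\), set
\(m_0(J)=j_0\).  For \(s=1,\ldots,r\) in turn, choose \(m_s(J)\in\N\) so
large that
\begin{equation}\label{eq:step}
 \begin{gathered}
  \text{whenever \(j\leq m_{s-1}(J)\) and \(B_j\in\cB_{r-s+1}\), there is
  \(j'\leq m_s(J)\)}\\
  \text{with \(B_{j'}\in\cB_{r-s}\) and \(B_{j'}\subseteq B_j\setminus J\).}
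 \end{gathered}
\end{equation}
This is possible by \eqref{eq:refinement}, since only finitely many \(j\)
are involved.  Define \(b_r(J)=m_r(J)\).

Given \(J_1,\ldots,J_r\), reorder them as follows.  Put first a set that
minimizes \(m_1\), then one of the remaining sets that minimizes \(m_2\),
and so on.  In this order,
\begin{equation}\label{eq:order}
  m_s(J_s)\leq m_s(J_{s+1})\qquad(1\leq s<r).
\end{equation}
We construct \(j_1,\ldots,j_r\) satisfying
\[
  j_s\leq m_s(J_s),\qquad B_{j_s}\in\cB_{r-s},\qquad
  B_{j_s}\subseteq B_{j_{s-1}}\setminus J_s.
\]
Once \(j_{s-1}\) has been found, we have \(j_{s-1}\leq m_{s-1}(J_s)\).  For
\(s=1\) this is the definition of \(m_0\), and for \(s>1\) it follows from
\eqref{eq:order}.  So \eqref{eq:step}, applied to \(J_s\), supplies \(j_s\).
The last set \(B_{j_r}\) misses every \(J_s\), and \(j_r\leq b_r(J_r)\).
\end{proof}

\begin{proposition}\label{prop:ultrafilter}
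There is a free ultrafilter \(\cU\) on \(\N\) such that, for every sequence
\(J_1,J_2,\ldots\) in \(\cI\), some \(P\in\cU\) has finite intersection
with every \(J_n\).
\end{proposition}

\begin{proof}
Since \(\cI\) is closed under finite unions, we need only consider
increasing sequences.  The sets \(B_j\) are infinite, so we can choose
pairwise disjoint finite sets \(L_1,L_2,\ldots\subseteq\N\) with
\begin{equation}\label{eq:levels}
  L_k\cap B_j\neq\varnothing\qquad(j\leq k).
\end{equation}
For each increasing sequence \(\mathbf J=(J_n)\) in \(\cI\), choose
integers \(k_1<k_2<\cdots\) such that
\begin{equation}\label{eq:thresholds}
  k_n\geq b_r(J_n)\qquad(1\leq r\leq n),
\end{equation}
and define
\[
  P(\mathbf J)=\bigcup_{n\geq1}\ \bigcup_{k_n\leq k<k_{n+1}}
  (L_k\setminus J_n).
\]
Because the sequence increases, \(P(\mathbf J)\cap J_n\) is contained in
the finite set \(\bigcup_{k<k_n}L_k\).

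We show that any finitely many of the sets \(P(\mathbf J)\) have infinite
intersection.  Let \(\mathbf J^l=(J^l_n)_n\), for \(1\leq l\leq r\), be
increasing sequences, with associated integers \(k^l_n\).  Take any
\(k\geq\max_lk^l_r\).  For each \(l\), there is a unique \(n_l\geq r\) with
\[
  k^l_{n_l}\leq k<k^l_{n_l+1}.
\]
By \eqref{eq:thresholds}, \(b_r(J^l_{n_l})\leq k\) for every \(l\).
Lemma~\ref{lem:linking} therefore gives \(j\leq k\) such that \(B_j\)
misses all of \(J^1_{n_1},\ldots,J^r_{n_r}\).  By \eqref{eq:levels},
\[
  \varnothing\neq L_k\cap B_j
  \subseteq P(\mathbf J^1)\cap\cdots\cap P(\mathbf J^r).
\]
The intersection thus meets all but finitely many \(L_k\), so it is
infinite.  Consequently the sets \(P(\mathbf J)\) and the cofinite sets
generate a proper filter, and any ultrafilter extending it has the
required property.
\end{proof}

For example, identify \(\N\) with \(\Q\), and let each \(\cB_r\) consist of
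the nonempty open intervals of \(\Q\) with rational endpoints.  We obtain
an ultrafilter on \(\Q\) such that each countable family of nowhere dense
sets is almost disjoint from a single member of the ultrafilter.

\section{The minimal spectrum of a remainder}\label{sec:remainder}

We return to \(X=Y^*\) and \(R=C(X)\).  For \(f\in R\) and \(n\in\N\), let
\(E_n(f)\) be the compact set \(\{x\in X:|f(x)|\geq1/n\}\).  Both theorems
follow from one construction.

\begin{proposition}\label{prop:prime}
Let \(\varphi\) be a continuous map from \(\beta Y\) to a compact metric
space \(H\), and let \((y_i)\) be an escaping sequence.  Let \(\cK\) be a
nonempty family of compact subsets of \(H\) closed under finite unions.
Suppose that \(M_0,M_1,\ldots\) are nonempty sets of cluster points of
\((\varphi(y_i))\) and that
\begin{equation}\label{eq:tower}
  M_{r+1}\subseteq\overline{M_r\setminus K}
  \qquad(r\geq0,\ K\in\cK).
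\end{equation}
Then there is a free ultrafilter \(\cU\) such that the minimal prime
\(\p_\cU\) of \eqref{eq:prime} contains every \(f\in R\) for which
\(\varphi(E_n(f))\in\cK\) for all \(n\).
\end{proposition}

\begin{proof}
For \(J\subseteq\N\), let \(\Lambda(J)\) be the set of cluster points of
\((\varphi(y_i))_{i\in J}\); it is empty when \(J\) is finite.  Let \(\cI\)
consist of the sets \(J\) for which \(\Lambda(J)\) is contained in a member
of \(\cK\).  This family is closed under finite unions.  Fix a countable
base \(\cV\) of \(H\), and put
\[
  B(V,m)=\{i\geq m:\varphi(y_i)\in V\},\qquad
  \cB_r=\{B(V,m):V\in\cV,\ V\cap M_r\neq\varnothing,\ m\in\N\}.
\]
Each \(\cB_r\) is a nonempty countable family of infinite sets.

To check \eqref{eq:refinement}, let \(V\in\cV\) meet \(M_{r+1}\), let
\(m\in\N\), and suppose that \(\Lambda(J)\subseteq K\in\cK\).  By
\eqref{eq:tower}, \(V\) contains a point of \(M_r\setminus K\).  Choose a
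neighborhood \(V'\in\cV\) of that point with
\(\overline{V'}\subseteq V\setminus K\).  The compact set
\(\overline{V'}\) misses \(\Lambda(J)\), so \(\varphi(y_i)\in V'\) for only
finitely many \(i\in J\).  For large \(m'\), the set \(B(V',m')\in\cB_r\)
is therefore contained in \(B(V,m)\setminus J\).

Let \(\cU\) be given by Proposition~\ref{prop:ultrafilter}, and suppose
that \(\varphi(E_n(f))\in\cK\) for all \(n\).  Put
\[
  J_n=\{i\in\N:|\tilde f(y_i)|\geq1/n\}.
\]
If \(t\in\Lambda(J_n)\), then \(\varphi(y_i)\to t\) along an infinite subset
of \(J_n\).  A cluster point \(x\in\beta Y\) of the corresponding
subsequence of \((y_i)\) lies in \(E_n(f)\) and satisfies
\(\varphi(x)=t\).  Hence \(\Lambda(J_n)\subseteq\varphi(E_n(f))\), and
\(J_n\in\cI\).  Some \(P\in\cU\) thus has finite intersection with every
\(J_n\).  This means that \(\tilde f(y_i)\to0\) along \(P\), so
\(f\in\p_\cU\).
\end{proof}

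\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nonempty open subset of \(\Min R\) contains \(D(g)\) for some \(g\neq0\).
Choose \(\delta\) with \(0<\delta<\max_X|g|\).  Since \(Y\) is dense in
\(\beta Y\), there is an escaping sequence of distinct points \(y_i\) with
\(|\tilde g(y_i)|>\delta\).  Let \((q_i)\) enumerate \(\Q\cap[0,1]\).  The
space \(Y\) is normal and the \(y_i\) form a closed discrete set, so there
is a continuous map \(\varphi:\beta Y\to[0,1]\) with \(\varphi(y_i)=q_i\).
Write \(q=\varphi|_X\in R\).

Apply Proposition~\ref{prop:prime} with \(H=M_r=[0,1]\) for all \(r\), and
with \(\cK\) the family of compact nowhere dense subsets of \([0,1]\).  Let
\(\p=\p_\cU\) be the resulting minimal prime.  By the choice of the
\(y_i\), we have \(\p\in D(g)\).

For a countable dense set \(A\subseteq[0,1]\), consider the cozero set
\[
  U_A=\bigcup_{t\in A}h(q-t)\subseteq\Min R.
\]
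Suppose that \(D(f)\) misses \(\overline{U_A}\).  By
Lemma~\ref{lem:dictionary}(b), \(q\) takes no value in \(A\) on \(\coz f\).
Each compact set \(\varphi(E_n(f))\) then misses \(A\), so it is nowhere
dense.  Therefore \(f\in\p\), that is, \(\p\notin D(f)\).  This proves that
\(\p\in\overline{U_A}\).

If \(t\neq t'\), then \(q-t\) and \(q-t'\) differ by a unit, so their hulls
are disjoint.  Let \(A\) range over the intersections of \([0,1]\) with the
cosets of \(\Q\) in \(\mathbb R\).  The resulting \(2^{\aleph_0}\) cozero
sets \(U_A\) are pairwise disjoint, and \(\p\) lies in the closure of each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put \(U=\bigcup_nh(f_n)\) and \(S=\bigcup_nZ(f_n)\).  Hulls are clopen, so
(ii) implies (i).

Assume (iii), and let \(S\) be a Boolean combination of
\(Z(g_1),\ldots,Z(g_m)\).  For \(\sigma\subseteq\{1,\ldots,m\}\), put
\[
  X_\sigma=\bigcap_{j\in\sigma}Z(g_j)\cap\bigcap_{j\notin\sigma}\coz g_j,
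  \qquad
  W_\sigma=\bigcap_{j\in\sigma}h(g_j)\cap\bigcap_{j\notin\sigma}D(g_j).
\]
The sets \(W_\sigma\) partition \(\Min R\), and each \(X_\sigma\) lies in
\(S\) or in \(X\setminus S\).  Let \(\p\in W_\sigma\).  For \(j\in\sigma\),
choose \(e_j\notin\p\) with \(e_jg_j=0\); for \(j\notin\sigma\), put
\(e_j=g_j\).  The product \(e=e_1\cdots e_m\) satisfies \(\p\in D(e)\) and
\(\coz e\subseteq X_\sigma\).  By Lemma~\ref{lem:dictionary}(b) and (c),
\(\p\in\overline U\) exactly when \(X_\sigma\subseteq S\).  Thus
\(\overline U\) is a union of sets \(W_\sigma\), and (ii) holds.

Finally, assume that (iii) fails.  Replacing \(f_n\) by \(\min(|f_n|,1)\)
changes neither its zero set nor its hull, so we may choose extensions
\(\tilde f_n\) with values in \([0,1]\).  Let \(H=[0,1]^\N\) and
\(\varphi=(\tilde f_n)_n:\beta Y\to H\).  Put
\[
  M_0=\varphi(X),\qquad
  T=\{t\in M_0:\text{some coordinate of \(t\) is }0\},
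\]
so that \(S=X\cap\varphi^{-1}(T)\).  As in Hausdorff's analysis of
differences of closed sets (see \cite[Section~22.E]{Kechris}), define a
decreasing sequence of compact sets by
\[
  M_{r+1}=\overline{M_r\cap T}\cap\overline{M_r\setminus T}.
\]
For each \(s\) we have
\(T\cap(M_s\setminus M_{s+1})=M_s\setminus\overline{M_s\setminus T}\).  If
some \(M_r\) were empty, then
\[
  T=\bigcup_{s<r}\bigl(M_s\setminus\overline{M_s\setminus T}\bigr).
\]
Closed subsets of \(H\) are zero sets, so pulling this back to \(X\) would
give (iii).  Hence every \(M_r\) is nonempty.

Let \(\cK\) consist of the sets \(K'\cup K''\), where \(K'\subseteq T\) and
\(K''\subseteq M_0\setminus T\) are compact, possibly empty.  We verify
\eqref{eq:tower} for \(K=K'\cup K''\).  A point \(t\in M_{r+1}\) lies
outside at least one of the disjoint sets \(K',K''\).  If \(t\notin K''\),
then \(t\) is a limit of points of \(M_r\setminus T\) outside \(K''\).  If
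\(t\notin K'\), then \(t\) is a limit of points of \(M_r\cap T\) outside
\(K'\).  In both cases the approximating points belong to
\(M_r\setminus K\).

Choose a sequence \((t_i)\) in \(M_0\) that repeats each point of a
countable dense subset infinitely often.  Since \(t_i\in\varphi(X)\) and
\(Y\) is dense in \(\beta Y\), there is \(y_i\in Y\) such that
\(\eta(y_i)<1/i\) and \(\varphi(y_i)\) is within distance \(1/i\) of
\(t_i\).  Then \((y_i)\) is escaping, and every point of \(M_0\) is a
cluster point of \((\varphi(y_i))\).

Proposition~\ref{prop:prime} now gives a minimal prime \(\p\) containing
every \(f\in R\) with \(\coz f\subseteq S\) or
\(\coz f\subseteq X\setminus S\).  By Lemma~\ref{lem:dictionary}(b) and
(c), no basic neighborhood of \(\p\) is disjoint from \(\overline U\) or
contained in \(\overline U\).  So \(\p\) is a boundary point of
\(\overline U\), and (i) fails.
\end{proof}

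\begingroup
\footnotesize
\raggedright
\endgroup

\end{document}
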